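\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ES}{\mathscr{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\defect}{def}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{introth}{Theorem}
\theoremstyle{remark}
\newtheorem{example}[subsubsection]{Example}

\begin{document}

\title[Newton strata and Bruhat cells]{Newton strata and Bruhat cells for good reductions of Shimura varieties of Hodge type}
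\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension of Newton strata in good reductions at $p>2$ of Shimura varieties of Hodge type was computed by Zhang and by Hamacher. Both compare a stratum with the product of a central leaf and a Rapoport--Zink space.

We give a short proof which uses neither factor. We show that, on a hyperspecial double coset, the Newton point has the same distribution as the Langlands retraction of the Iwasawa projection. The upper bound for the dimension then comes from a count of Bruhat cells. Purity gives the lower bound for every irreducible component.
\end{abstract}

\maketitle
\setcounter{section}{-1}\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A formula for the dimension of Newton strata of Shimura varieties was proposed by Chai in \cite{Chai} and proved for PEL type by Hamacher in \cite{HamPEL}. For Hodge type it is the final theorem of Zhang's paper \cite{Zhang}, and it was obtained independently in \cite{HamHodge}. These proofs have three large parts: the dimension of central leaves, an almost product structure relating a stratum to a leaf and a Rapoport--Zink space, and the dimension of that space. The last is due to Zhu \cite{Zhu} in general. Following \cite{GHKR} and \cite{VieADLV}, it needs a reduction to the superbasic case and a separate study of that case.

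We prove the formula without any of the three parts. In particular, the results of \cite{Zhang} on level $m$ strata and foliations, which lead to the formula there, are neither used nor reproved here.

Our starting point is a statement about $p$-adic groups. Let $G$ be a reductive group over $\ZZ_p$ with Borel subgroup $TN$, let $E/\QQ_p$ be a finite unramified extension splitting $T$, and put $K=G(O_E)$. An element $g\in G(E)$ has a Newton point $\nu_G(g)$. It also lies in $N(E)\lambda(p)K$ for a unique cocharacter $\lambda$. Let $\xi_G(g)$ be the dominant vector nearest to the Galois average of $\lambda$. The functions $\nu_G$ and $\xi_G$ differ in general, but one change of variables and an induction on Levi subgroups give the following.

\begin{introth}\label{A}
On every double coset $KgK$, the functions $\nu_G$ and $\xi_G$ have the same distribution for the Haar measure.
\end{introth}

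On a minuscule double coset, the distribution of $\xi_G$ is read off from the Bruhat decomposition of a flag variety. Letting $E$ grow, we get an upper bound for the dimension of Newton strata. Purity shows that every component attains it. With the notation of Section 1, the result is as follows.

\begin{introth}\label{B}
Let $\ES_0$ be the good reduction at $p>2$ of a Shimura variety of Hodge type. Every irreducible component of a Newton stratum $\ES_0^b$ has dimension
\[
\langle\rho,\mu+\nu_G(b)\rangle-\tfrac12\defect(b).
\]
\end{introth}

Besides the existence of the Newton stratification, the geometric inputs are Kisin's description of the complete local rings of $\ES_0$ and the purity theorem of de Jong and Oort. The proof produces the codimension in Chai's form, as a sum of ceilings. A known identity about root data, Proposition \ref{defect}, rewrites this number with the defect.

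The closest earlier work that we know is Kret's \cite{Kret}. For certain unitary Shimura varieties at split primes, he counts points on the basic stratum by the trace formula, obtains sums over Dyck paths, and deduces the dimension of that stratum. Corollary \ref{count} is a local formula of this kind for all unramified groups and all strata. Our change of variables is a twisted form of Harish-Chandra's descent, as used in \cite{Cas} and \cite{Clo}. Solving a recursion of Harder--Narasimhan type by Langlands' combinatorics is the idea of \cite{LR}. Kottwitz \cite{KotAdj} used the nearest point map to find Chai's numbers in the adjoint quotient. Lemma \ref{chart} is a local version, proved here directly, of the smoothness results behind level $m$ stratifications in \cite{Vasiu} and \cite{Zhang}. The use of purity along a chain of specializations follows \cite{dJO}, \cite{VieLoop} and \cite{HamPEL}.

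\section{Preliminaries}

\subsection{Group theoretic settings}\label{settings}

Put $k=\overline{\FF}_p$, $W=W(k)$ and $L=W[1/p]$, and let $\sigma$ be the Frobenius. Let $G$ be a reductive group over $\ZZ_p$, with Lie algebra $\fg$, maximal torus $T$ and Borel subgroup $TN$. We write $W_G$ for the absolute Weyl group, $\Delta$ for the set of simple roots, and $\rho$ for half the sum of the positive roots.

On $\fa=X_*(T)\otimes\mathbb{R}$, the relation $v\le v'$ means that $v'-v$ is a non-negative combination of simple coroots. The average of the $\sigma$-orbit of $v$ is denoted by $\bar v$. For dominant $\nu$, put $\Delta_\nu=\{\alpha\in\Delta\mid\langle\alpha,\nu\rangle=0\}$.

Fix a faithful representation $\Lambda$ of $G$ over $\ZZ_p$. The \emph{polygon} of $v\in\fa$ is the multiset of the numbers $\langle\chi,v\rangle$, where $\chi$ runs through the weights of $\Lambda$ with multiplicity. The inner product $(v,v')=\sum_\chi\langle\chi,v\rangle\langle\chi,v'\rangle$ is invariant under $W_G$ and $\sigma$. In particular, $(v,\alpha^\vee)$ is a positive multiple of $\langle\alpha,v\rangle$.

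Let $r(v)=r_G(v)$ be the dominant vector nearest to $v$. The map $r$ is the Langlands retraction, and it commutes with $\sigma$. The next lemma is classical; compare \cite{KotAdj}.

\begin{lemma}\label{retraction}
Let $v\in\fa$, and let $\nu,\nu'$ be dominant.

(1) We have $r(v)=\nu$ if and only if $\nu-v\in\sum_{\alpha\in\Delta_\nu}\mathbb{R}_{\ge0}\,\alpha^\vee$.

(2) We have $r(v)\le\nu'$ if and only if $v\le\nu'$.

(3) If $\nu\le\nu'$ and their polygons agree, then $\nu=\nu'$.
\end{lemma}

\begin{proof}
A point $\nu$ of a closed convex cone is nearest to $v$ exactly when $\nu-v$ lies in the dual cone and is orthogonal to $\nu$. The dual of the dominant cone is generated by the simple coroots. This gives (1), and also $v\le r(v)$.

For (2), suppose $v\le\nu'$ and put $\nu=r(v)$. Write $\nu'-\nu=a-c$, where $a,c\ge0$ involve disjoint sets of simple coroots. By (1), $c$ involves only $\Delta_\nu$, so $(c,\nu)=0$. Then $(c,c)=(c,a)-(c,\nu')\le0$, and $c=0$.

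In (3) we have $0=|\nu'|^2-|\nu|^2=|\nu'-\nu|^2+2(\nu'-\nu,\nu)\ge|\nu'-\nu|^2$.
\end{proof}

We recall some facts from \cite{KotIso}. An element $g\in G(L)$ has a slope homomorphism $\mathbf{n}_g$, which is a rational cocharacter of $G_L$, functorial in $G$. It satisfies
\begin{equation}\label{slope}
\mathbf{n}_{\sigma(g)}=\sigma(\mathbf{n}_g),\qquad
\mathbf{n}_{hg\sigma(h)^{-1}}=h\,\mathbf{n}_g\,h^{-1}.
\end{equation}
Its dominant conjugate is the Newton point $\nu_G(g)\in\fa^\sigma$. On a representation of $G_{\QQ_p}$, it induces the slope decomposition of $g\sigma$. So the slopes are the values of the weights on $\nu_G(g)$.

A $\sigma$-conjugacy class $[b]$ is determined by $\nu_G(b)$ and its Kottwitz invariant $\kappa(b)\in\pi_1(G)_\sigma$. Its defect is $\defect(b)=\mathrm{rank}_{\QQ_p}G-\mathrm{rank}_{\QQ_p}J_b$, where $J_b$ is the $\sigma$-centralizer of $b$.

\begin{lemma}\label{truncation}
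For $b\in G(L)$ there is an $m\ge1$ such that $\nu_G(gb)$, for $g\in G(W)$, depends only on $g$ modulo $p^m$.
\end{lemma}

\begin{proof}
For a $\sigma$-invariant dominant character $\chi$, the irreducible representation of lowest weight $-\chi$ is defined over $\QQ_p$. The least slope of $gb\sigma$ on it is $-\langle\chi,\nu_G(gb)\rangle$. Finitely many of these numbers determine $\nu_G(gb)$. So it suffices to treat the least slope on one representation, of dimension $h$ say.

Choose a $G$-stable lattice, and $c$ such that $p^cb$ preserves its extension to $W$. Let $s$ be the least slope of $F=p^cgb\sigma$. As $g$ varies, $s$ stays in a finite set, since it is non-negative, is bounded by the constant $\val\det F$, and has denominator at most $h$. Let $p^{a_n}$ be the largest power of $p$ dividing $F^{n+h}$. Katz's basic slope estimate \cite[1.4.3]{Katz} gives the first of the inequalities
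\[
ns\le a_n\le(n+h)s,
\]
and the second is clear. Fix $n$ so large that these intervals are disjoint for the possible values of $s$. Then $s$ is determined by $F^{n+h}$ modulo a fixed power of $p$.
\end{proof}

\subsection{Integral canonical models}\label{models}

Take a Shimura datum of Hodge type, a prime $p>2$, and a reductive model $G$ over $\ZZ_p$ of its group. Let $\ES_0$ be the fiber over $k$ of the integral canonical model of level $G(\ZZ_p)K^p$, with $K^p$ small. A symplectic embedding provides an abelian scheme $\mathcal{A}$ over $\ES_0$, with crystalline tensors. We take for $\Lambda$ the dual of the lattice used in the construction.

Let $\mu\in X_*(T)$ be the dominant cocharacter in the class which gives the Hodge filtration. Its weights on $\Lambda_W$ are $0$ and $1$, so it is minuscule. Put $\mu^\sigma=\sigma(\mu)$ and $d=\langle2\rho,\mu\rangle$.

Let $Q\subseteq G_W$ be the parabolic subgroup of non-negative weights for $\mu$. Then $\fg_W=\Lie Q\oplus\fu$, where $\fu$ has weight $-1$. Inside $\mathrm{End}(\Lambda_W)$ we have $\fu^2=0$, and $1+\fu$ is the unipotent subgroup opposite to $Q$. Fix a basis $e_1,\dots,e_d$ of $\fu$.

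\begin{theorem}\label{kisin}
The scheme $\ES_0$ is smooth of dimension $d$. Let $x\in\ES_0(k)$.

(1) The contravariant Dieudonn\'e module of $\mathcal{A}_x[p^\infty]$, with its tensors, can be identified with $\Lambda_W$ so that Frobenius is $b\sigma$, where $b=g_0\mu^\sigma(p)$ and $g_0\in G(W)$.

(2) There is an isomorphism $\widehat{O}_{\ES_0,x}\cong k[[t_1,\dots,t_d]]$ with the following property. Lift Frobenius to $R=W[[t_1,\dots,t_d]]$ by $t_j\mapsto t_j^p$. Then the Dieudonn\'e module of $\mathcal{A}[p^\infty]$ over $R$ is $\Lambda\otimes R$, with Frobenius $(1+\sum_jt_je_j)\,b\sigma$.
\end{theorem}

\begin{proof}
See \cite{Kisin}: 1.5 for Faltings' deformation ring, and Proposition 2.3.5 and Theorem 2.3.8 for its identification with the complete local ring.
\end{proof}

\subsection{Newton stratifications}

An $F$-isocrystal with $G$-structure on an $\FF_p$-scheme $X$ attaches to each $y\in X$ a $\sigma$-conjugacy class, and hence a Newton point $\nu_G(y)$.

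\begin{theorem}\label{families}
\

(1) For every dominant $\nu$, the set $\{y\in X\mid\nu_G(y)\le\nu\}$ is closed.

(2) For a $p$-divisible group over an integral noetherian $\FF_p$-scheme, the locus where the Newton polygon differs from the generic one is closed, and all its irreducible components have codimension one.
\end{theorem}

\begin{proof}
See \cite[Theorem 3.6]{RR} for (1), and \cite[Theorem 4.1]{dJO} for (2).
\end{proof}

The crystalline tensors define such an isocrystal on $\ES_0$ (see \cite[1.3]{KMS}). The Newton stratum $\ES_0^b$ is the locus where its class is $[b]$. Finitely many classes occur, and their Kottwitz invariants all equal the image of $\mu$. So the strata are the fibers of $y\mapsto\nu_G(y)$, and they are locally closed. By \cite{Lee}, every class meeting $G(W)\mu^\sigma(p)G(W)$ occurs; our arguments do not use this.

\section{The distribution of Newton points}

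In this section $G$ is any reductive group over $\ZZ_p$. Let $E=W(\FF_q)[1/p]$ split $T$, and put $K=G(O_E)$. For $g\in N(E)\lambda(p)K$, put $\xi_G(g)=r(\bar\lambda)$. Both $\xi_G$ and $\nu_G$ are locally constant on $G(E)$, the latter by Lemma \ref{truncation}.

We use left Haar measures which give volume one to the $O_E$-points. A function on $G(E)$ is called \emph{spherical} if it is bi-$K$-invariant and has compact support.

\subsection{Descent to a Levi subgroup}

Fix a dominant $\nu\in\fa^\sigma$. Let $P=MU$ be the standard parabolic subgroup whose Levi factor $M$ has simple roots $\Delta_\nu$. It is defined over $\ZZ_p$. Let $\fp$ be its Lie algebra and $\pi:P\to M$ the projection. If $f$ is spherical, then $f_M(x)=\int_{U(E)}f(xu)\,du$ is a spherical function on $M(E)$.

\begin{proposition}\label{descent}
For every spherical $f$,
\[
\int_{\xi_G=\nu}f=\int_{\xi_M=\nu}f_M
\qquad\text{and}\qquad
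\int_{\nu_G=\nu}f=\int_{\nu_M=\nu}f_M .
\]
\end{proposition}

\begin{proof}
All manifolds below are $\QQ_p$-analytic. The map $K\to P(E)\backslash G(E)$ is a surjective submersion. Its target is compact and totally disconnected, so it has an analytic section. Let $\Sigma\subseteq K$ be the image. We compare the maps
\[
\phi,\psi:\Sigma\times P(E)\longrightarrow G(E),\qquad
\phi(s,x)=x\sigma(s),\quad\psi(s,x)=s^{-1}x\sigma(s).
\]
Both pull $f$ back to the function $f(x)$.

(1) \emph{The first identity.} The map $\phi$ is an isomorphism of manifolds. The measure $A\mapsto\vol\phi(\Sigma\times A)$ on $P(E)$ is left invariant and gives volume one to $P(O_E)$. Hence, for $C\subseteq M(E)$ open,
\begin{equation}\label{iwasawa}
\int_{\phi(\Sigma\times\pi^{-1}C)}f=\int_Cf_M .
\end{equation}
The element $\phi(s,x)$ of $G(E)$ and the element $\pi(x)$ of $M(E)$ have the same Iwasawa cocharacter $\lambda$. By Lemma \ref{retraction} (1), the conditions $r_G(\bar\lambda)=\nu$ and $r_M(\bar\lambda)=\nu$ are the same. Taking $C=\{\xi_M=\nu\}$ in \eqref{iwasawa} proves the first identity.

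From now on, let $C=\{\nu_M=\nu\}$.

(2) \emph{The map $\psi$ is a bijection from $\Sigma\times\pi^{-1}C$ onto $\{\nu_G=\nu\}$.} For $g\in G(E)$, let $P_g$ be the parabolic subgroup of non-negative weights for $\mathbf{n}_g$. Its Lie algebra is the part of slope $\ge0$ for $\Ad(g)\sigma$. By \eqref{slope}, it is defined over $E$, and
\[
P_{hg\sigma(h)^{-1}}=hP_gh^{-1},\qquad\sigma(P_g)=g^{-1}P_g\,g .
\]
If $\nu_G(g)=\nu$, then $P_g$ is conjugate to $P$ over $L$, hence over $E$. So there is a unique $s\in\Sigma$ such that $x=sg\sigma(s)^{-1}$ satisfies $P_x=P$. Since $\sigma(P)=P$, such an $x$ normalizes $P$ and therefore lies in $P(E)$. It remains to show that, for $x\in P(E)$,
\[
\nu_G(x)=\nu\ \text{ and }\ P_x=P\quad\Longleftrightarrow\quad\nu_M(\pi(x))=\nu .
\]

Put $\nu_1=\nu_M(\pi(x))$. Every representation of $P_{\QQ_p}$ has a filtration on whose graded pieces $U$ acts trivially. So the slopes of $x\sigma$ on it are the values of the weights on $\nu_1$. Applied to representations of $G$, this shows that $\nu_G(x)$ is the dominant conjugate of $\nu_1$. If $P_x=P$, the slopes on $\fp$ are non-negative, so $\nu_1$ is dominant and equals $\nu_G(x)$. Conversely, suppose $\nu_1=\nu$. Then $\nu_G(x)=\nu$, and the slopes are non-negative on $\fp$ and negative on $\fg/\fp$. Thus $P_x=P$.

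(3) \emph{On $\Sigma\times\pi^{-1}C$, the Jacobians of $\phi$ and $\psi$ have the same absolute value.} Write a tangent vector at $(s,x)$ as $(Xs,xY)$. Here $Y\in\fp_E$, and $X$ runs through a $\QQ_p$-linear complement of $\fp_E$ in $\fg_E$. Its images under $d\phi$ and $d\psi$ are
\[
x\,(Y+\sigma X)\,\sigma(s)\qquad\text{and}\qquad
s^{-1}x\,\bigl(Y+\sigma X-\Ad(x)^{-1}X\bigr)\,\sigma(s).
\]
The Haar measure of $G(E)$ is bi-invariant. So the ratio of the absolute Jacobians is
\[
\bigl|\det\nolimits_{\QQ_p}\bigl(1-(\Ad(x)\sigma)^{-1}\ ;\ \fg_E/\fp_E\bigr)\bigr| .
\]
The slopes of $\Ad(x)\sigma$ on $\fg_E/\fp_E$ are negative, so its inverse is topologically nilpotent there. The determinant is therefore a unit.

By (2), (3) and the change of variables formula, $\int_{\nu_G=\nu}f$ equals the left side of \eqref{iwasawa}. This proves the second identity.
\end{proof}

\subsection{Volumes of Newton strata}

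\begin{proof}[Proof of Theorem \ref{A}]
For $f$ spherical and $\nu\in\fa^\sigma$ dominant, put
\[
D(\nu)=\int_{\nu_G=\nu}f-\int_{\xi_G=\nu}f .
\]
We show that $D(\nu)=0$, by induction on $\dim G$. If $\nu$ is not central, then $M\ne G$, and we apply Proposition \ref{descent} and the induction hypothesis.

Let $\nu$ be central, and let $z$ be the projection of $\fa$ onto its central part along the coroots. For a character $\chi$ of $G$ defined over $\QQ_p$, both $\langle\chi,\nu_G(g)\rangle$ and $\langle\chi,\xi_G(g)\rangle$ equal $\val\chi(g)$. As $\nu_G(g)$ and $\xi_G(g)$ are $\sigma$-invariant, this gives $z\circ\nu_G=z\circ\xi_G$. Hence the finite sum $\sum_{z(\nu')=\nu}D(\nu')$ is zero. Every $\nu'\ne\nu$ in it is non-central, so $D(\nu)=0$.
\end{proof}

\begin{corollary}\label{count}
Let $\mu$ be dominant and minuscule. For every $\nu$,
\[
\vol\{g\in K\mid\nu_G(g\mu(p))=\nu\}
=\frac{\sum_{\lambda\in W_G\mu,\ r(\bar\lambda)=\nu}\ q^{\langle\rho,\mu+\lambda\rangle}}
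{\sum_{\lambda\in W_G\mu}q^{\langle\rho,\mu+\lambda\rangle}} .
\]
The left side does not change if $\mu$ is replaced by $\sigma(\mu)$.
\end{corollary}

\begin{proof}
The map $(g,h)\mapsto g\mu(p)h$ sends the Haar measure of $K\times K$ to the normalized Haar measure of $K\mu(p)K$. Moreover,
\[
\nu_G(g\mu(p)h)=\nu_G(\sigma^{-1}(h)g\mu(p)),\qquad
\xi_G(g\mu(p)h)=\xi_G(g\mu(p)).
\]
So Theorem \ref{A} allows us to replace $\nu_G$ by $\xi_G$ on the left.

As $\mu$ is minuscule, $K\mu(p)K/K=(G/Q^-)(\FF_q)$, where $Q^-$ is the parabolic subgroup of non-positive weights for $\mu$. The Bruhat cells are the sets $N(O_E)\lambda(p)K/K$ with $\lambda\in W_G\mu$. On the cell of $\lambda$ we have $\xi_G=r(\bar\lambda)$. This cell is an affine space of dimension
\[
\#\{\alpha>0\mid\langle\alpha,\lambda\rangle=1\}
=\tfrac12\sum_{\alpha>0}\bigl(|\langle\alpha,\lambda\rangle|+\langle\alpha,\lambda\rangle\bigr)
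=\langle\rho,\mu+\lambda\rangle .
\]
The formula follows. The last assertion holds because $\nu_G\circ\sigma=\nu_G$.
\end{proof}

\begin{example}
For the Siegel threefold there are four cells, of dimensions $3,2,1,0$. The first gives the ordinary Newton point, the second that of $p$-rank one, and the last two the supersingular one. The numerators are $q^3$, $q^2$ and $q+1$.
\end{example}

\section{Geometry of Newton strata}

We return to the setting of \ref{models}.

\subsection{Group theoretic preparations}

Let $\omega_1,\dots,\omega_l$ be the sums over the $\sigma$-orbits of fundamental weights, viewed as linear forms on $\fa$ which vanish on the central part. They are $\sigma$-invariant, and their sum is $\rho$. Put $\mathcal{N}=\{r(\bar\lambda)\mid\lambda\in W_G\mu\}$. For $\nu\in\mathcal{N}$, put
\[
c_i(\nu)=\lceil\langle\omega_i,\mu-\nu\rangle\rceil,\qquad c(\nu)=\sum_{i=1}^lc_i(\nu).
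\]

\begin{lemma}\label{ceilings}
\

(1) If $\lambda\in W_G\mu$ and $r(\bar\lambda)=\nu$, then $0\le c(\nu)\le\langle\rho,\mu-\lambda\rangle$.

(2) If $\nu'\le\nu$ are distinct elements of $\mathcal{N}$, then $c(\nu')>c(\nu)$.
\end{lemma}

\begin{proof}
For any $\lambda\in W_G\mu$ and $\nu\in\mathcal{N}$, the vector $\nu-\bar\lambda$ is $\sigma$-invariant and lies in the span of the coroots. So it is $\ge0$ exactly when all the $\omega_i$ are non-negative on it. Since $\langle\omega_i,\mu-\lambda\rangle$ is an integer, Lemma \ref{retraction} (2) gives
\begin{equation}\label{order}
r(\bar\lambda)\le\nu\iff\bar\lambda\le\nu\iff
\langle\omega_i,\mu-\lambda\rangle\ge c_i(\nu)\ \text{ for all }i .
\end{equation}
Summing over $i$ gives the upper bound in (1). For the lower bound, note that $\bar\lambda\le\bar\mu$, and hence $r(\bar\lambda)\le\bar\mu$.

In (2) we have $c_i(\nu')\ge c_i(\nu)$ for all $i$. If these were all equalities, then \eqref{order}, applied to a $\lambda$ with $r(\bar\lambda)=\nu$, would give $\nu\le\nu'$.
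\end{proof}

\begin{proposition}\label{defect}
If $\nu=\nu_G(b)$ lies in $\mathcal{N}$ and $\kappa(b)$ is the image of $\mu$, then
\[
c(\nu)=\langle\rho,\mu-\nu\rangle+\tfrac12\defect(b).
\]
\end{proposition}

\begin{proof}
This is the defect formula of \cite{KotAdj} and \cite[Proposition 3.8]{HamPEL}. In the form given in \cite[3.2]{Sch}, it reads $\defect(b)=\langle2\rho,\nu-\lambda_b\rangle$. Here $\lambda_b$ is the largest element of $X_*(T)_\sigma$ which lifts $\kappa(b)$ and has average $\le\nu$. Let $\alpha_i$ be a simple root in the $i$-th orbit. The lifts of $\kappa(b)$ are the classes of $\mu-\sum_in_i\alpha_i^\vee$ with $n_i\in\ZZ$, and the condition on the average is $n_i\ge c_i(\nu)$ for all $i$. So $\langle\rho,\lambda_b\rangle=\langle\rho,\mu\rangle-c(\nu)$.
\end{proof}

\subsection{An \'etale chart}

Fix $x\in\ES_0(k)$, and let $b=g_0\mu^\sigma(p)$ be as in Theorem \ref{kisin}. Choose $m$ as in Lemma \ref{truncation} for the element $\mu^\sigma(p)$.

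Let $\W_m(G)$ be the Greenberg transform, whose points in an $\FF_p$-algebra $A$ are $G(W_m(A))$. It is a smooth connected algebraic group of dimension $m\dim G_{\FF_p}$, and $G(W(\FF_q))\to\W_m(G)(\FF_q)$ is surjective (see \cite{Gre}). We view it over $k$, and define $\W_m(Q)$ in the same way. We write $[\,\cdot\,]$ for the Teichm\"uller lift and $V$ for the Verschiebung. For $t\in\Aff^d$, put $u(t)=1+\sum_j[t_j]e_j$.

\begin{lemma}\label{chart}
There is a morphism $\Theta:\W_m(Q)\times(\Aff^d)^m\to\W_m(G)$, \'etale at $(1,0)$, with the following property. If $g\in G(W)$ lifts the image of a $k$-point $(a,y_0,\dots,y_{m-1})$, then $\nu_G(g\mu^\sigma(p))=\nu_G(u(y_0)b)$.
\end{lemma}

\begin{proof}
Put
\[
\Phi(h)=b\sigma(h)b^{-1}=g_0\,\sigma\bigl(\mu(p)h\mu(p)^{-1}\bigr)\,g_0^{-1}.
\]
Conjugation by $\mu(p)$ extends to an endomorphism of the $W$-group scheme $Q$. So $\Phi$ induces a morphism $\W_m(Q)\to\W_m(G)$. It factors through Frobenius, and hence has zero differential.

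Put $e_j'=g_0\sigma(e_j)g_0^{-1}$. For $y=(y_0,\dots,y_{m-1})$ with $y_i=(y_{ij})_j$, put
\[
w(y)=1+\sum_{i\ge1,\,j}V^i[y_{ij}]\,e_j,\qquad
w'(y)=1+\sum_{i\ge1,\,j}V^{i-1}[y_{ij}]\,e_j' .
\]
These define morphisms to $\W_m(G)$. On $k$-points we have $\Phi(w(y))=w'(y)$ in $G(W)$, because $\fu$ has weight $-1$ and $\sigma V=p$. Define
\[
\Theta(a,y)=a\,w(y)\,u(y_0)\,w'(y)^{-1}\,\Phi(a)^{-1}g_0 .
\]
Lift $a$ to $Q(W)$ and put $h=aw(y)$. The same formula then gives a lift $g$ of $\Theta(a,y)$ with $g\mu^\sigma(p)=h\,u(y_0)b\,\sigma(h)^{-1}$. So the asserted property holds for this lift. By the choice of $m$, it holds for all lifts.

We now compute the differential of $\Theta g_0^{-1}$ at $(1,0)$. Let $\varepsilon^2=0$. The kernel of $W_m(k[\varepsilon])\to W_m(k)$ has square zero, and is the direct sum of the groups $I_i=V^i[k\varepsilon]\cong k$ for $0\le i<m$. Each $I_i$ is a $W$-submodule, since $\gamma\cdot V^i[t\varepsilon]=V^i[\gamma_0^{p^i}t\varepsilon]$ for $\gamma\in W$ with residue $\gamma_0$. Thus
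\[
\Lie\W_m(G)=\bigoplus_i\fg_W\otimes_WI_i=\Lie\W_m(Q)\oplus\bigoplus_i\fu\otimes_WI_i .
\]
On $\Lie\W_m(Q)$ the differential is the inclusion. Modulo this subspace, $w(y)u(y_0)$ contributes $y_i$ to the $i$-th summand $\fu\otimes_WI_i\cong k^d$, and $w'(y)$ contributes a linear function of $y_{i+1}$. So the induced map has the form
\[
(y_i)_i\longmapsto(y_i-A_iy_{i+1})_i,\qquad y_m=0,
\]
for some matrices $A_i$. This map is unitriangular, hence bijective. The source and target of $\Theta$ are smooth, so $\Theta$ is \'etale at $(1,0)$.
\end{proof}

\subsection{The dimension formula}

\begin{proposition}\label{upper}
Let $\ES_0^b$ be non-empty, with Newton point $\nu$. Then $\nu\in\mathcal{N}$ and $\dim\ES_0^b\le d-c(\nu)$.
\end{proposition}

\begin{proof}
Take $x\in\ES_0^b(k)$, choose the representative $b$ as above, and put $n=d-\dim_x\ES_0^b$. The family $u(t)b$ defines an $F$-isocrystal with $G$-structure on the perfection of $\Aff^d$. Its slopes on $\Lambda$ lie in $[0,1]$, so it has finitely many Newton points. By Theorem \ref{families} (1), the locus $Z\subseteq\Aff^d$ where the Newton point is $\nu$ is locally closed.

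The scheme $\Spec k[[t_1,\dots,t_d]]$ is the completion both of $\ES_0$ at $x$ and of $\Aff^d$ at $0$. The two families have the same polygon at each of its geometric points, as one sees by specializing Theorem \ref{kisin} (2) along $t_j\mapsto[t_j]$. By Theorem \ref{families} (1) and Lemma \ref{retraction} (3), the preimages of $\ES_0^b$ and of $Z$ are both the locus where this polygon is that of $\nu$. Hence $\dim_0Z=d-n$.

Since $\Theta$ is \'etale at $(1,0)$, the image of $\W_m(Q)\times Z\times(\Aff^d)^{m-1}$ contains an irreducible locally closed subvariety $Y$ of codimension $n$ in $\W_m(G)$. By Lemma \ref{chart}, every $g\in G(W)$ which reduces into $Y$ satisfies $\nu_G(g\mu^\sigma(p))=\nu$.

Let $\FF_q$ run through the finite fields over which $Y$ is defined and $T$ splits. By the Lang--Weil estimate, a geometrically irreducible variety of dimension $e$ has $q^e(1+o(1))$ points over $\FF_q$. The denominator in Corollary \ref{count} is at least $q^{\langle\rho,2\mu\rangle}$, so
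\[
q^{-n}(1+o(1))=\frac{\#Y(\FF_q)}{\#\W_m(G)(\FF_q)}
\le\sum_{\lambda\in W_G\mu,\ r(\bar\lambda)=\nu}q^{-\langle\rho,\mu-\lambda\rangle}.
\]
In particular the sum is not empty, so $\nu\in\mathcal{N}$. By Lemma \ref{ceilings} (1), it is at most $\#W_G\cdot q^{-c(\nu)}$. Letting $q\to\infty$ gives $n\ge c(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $\nu=\nu_G(b)$. Let $\eta$ be the generic point of an irreducible component of $\ES_0^b$, of codimension $n$ in $\ES_0$. Proposition \ref{upper} gives $n\ge c(\nu)$. It also shows that every Newton point on $\ES_0$ lies in $\mathcal{N}$.

We construct points $\eta_0,\eta_1,\dots$ specializing to $\eta$, with $\eta_j$ of codimension $j$. Let $\eta_0$ be the generic point of the component of $\ES_0$ containing $\eta$. Suppose that $\eta_j$ is given and $j<n$. Then $\eta_j\notin\ES_0^b$, because $\eta$ is a generic point of this stratum. By Theorem \ref{families} (1) and Lemma \ref{retraction} (3), the polygons at $\eta_j$ and $\eta$ differ. Apply Theorem \ref{families} (2) to $\mathcal{A}[p^\infty]$ on the closure of $\eta_j$. It gives a point $\eta_{j+1}$ of codimension one in this closure, which specializes to $\eta$ and whose polygon differs from that at $\eta_j$.

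We arrive at $\eta_n=\eta$, and
\[
\nu_G(\eta_0)>\nu_G(\eta_1)>\dots>\nu_G(\eta_n)=\nu .
\]
By Lemma \ref{ceilings}, the integers $c(\nu_G(\eta_j))$ are non-negative and strictly increasing. So $n\le c(\nu)$, and hence $n=c(\nu)$. By Proposition \ref{defect}, the component has dimension
\[
\langle2\rho,\mu\rangle-c(\nu)=\langle\rho,\mu+\nu\rangle-\tfrac12\defect(b).\qedhere
\]
\end{proof}

\end{document}
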